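# Max-min SINR beamforming in O(log²κ + log log(1/ε)) rounds, for networks of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Tan and Rao proved that a normalized fixed-point iteration for multicell max-min SINR beamforming converges geometrically, at an unspecified rate. We give an algorithm that reaches relative accuracy ε in O(log²κ + log log(1/ε)) beamformer updates, where κ is essentially the peak interference-to-noise ratio. The constants are absolute: they do not depend on the numbers of cells, users or antennas, or on the channels. The main tool is a global error-squaring theorem. For a fixed SINR target, Newton's method in the reciprocal powers squares the relative error at every step, with the best possible constant 1, and needs no feasible starting point. We also show that the Huang–Tan–Rao iteration can need Ω(κ log(1/ε)) updates, and that the Schubert–Boche algorithm can need Ω(κ^{1/3}) updates to reach half the optimum.

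## 1. Problem and results

### 1.1 The problem

There are $J$ base stations with $N$ antennas each, and $n$ single-antenna users in total. Let $h_{mk}\in\mathbb C^N$ be the channel to user $k$ from the station serving user $m$, with $h_{mm}\ne0$. The priorities $\beta_m$, power weights $w_m$, noise powers $\sigma_m$ and budget $P$ are positive. For a precoder $v=(v_1,\dots,v_n)$, put

$$S_m(v)=\frac{|h_{mm}^\dagger v_m|^2}{\beta_m\big(\sigma_m+\sum_{k\ne m}|h_{km}^\dagger v_k|^2\big)},\qquad \|v\|_w^2=\sum_m w_m\|v_m\|^2 .$$

The problem of [1], with its factor $1/N$ absorbed into the powers, is

$$\text{maximize }\min_m S_m(v)\quad\text{subject to }\|v\|_w^2\le P. \tag{1}$$

Let $\tau^*$ be its value and $v^*$ its optimizer, with phases chosen so that $h_{mm}^\dagger v_m^*>0$.

The dual uplink interference map is

$$T_m(q)=\min\Big\{w_m\|u\|^2+\sum_{k\ne m}q_k|h_{mk}^\dagger u|^2:\ h_{mm}^\dagger u=\sqrt{\beta_m}\Big\},\qquad q\ge0. \tag{2}$$

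The minimizer $u_m(q)$ is the minimum-variance (MVDR) beamformer. Write $\|q\|_\sigma=\sigma^{\mathsf T}q/P$. The optimal dual powers satisfy $q^*=\tau^*T(q^*)$ and $\|q^*\|_\sigma=1$. We reprove these known facts, and the uniqueness of $v^*$, below.

Our only parameter is any number $\kappa\ge2$ with

$$\kappa\ \ge\ 1+\max_{k\ne m}\frac{P\,|h_{mk}^\dagger h_{mm}|^2}{w_m\sigma_k\|h_{mm}\|^2}. \tag{3}$$

The fraction is the interference-to-noise ratio at user $k$ when the whole budget goes to a matched beam for user $m$. Thus $\log\kappa$ is proportional to a power ratio in decibels.

A **round** consists of one computation of the beamformers $u_m(q)$ and their gains, followed by at most one real $n\times n$ linear solve.

### 1.2 Best previous results

**Fixed-point iterations.** Algorithm A of [1] iterates $q\leftarrow T(q)/\|T(q)\|_\sigma$, together with an analogous downlink power update. Theorem 1 of [1], building on [2, 3], states that it converges geometrically, without giving a rate. Piotrowski and Cavalcante [4] later gave explicit contraction factors for the unnormalized iteration of any positive concave map. On a set where $T\le\kappa T(0)$, their factor lies in $(1-1/\kappa,1)$. This gives at best a bound of order $\kappa\log(1/\varepsilon)$.

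**Newton-type iterations.** The Schubert–Boche algorithm [5] alternates beamformer updates with Perron eigenvector computations, and converges to the optimum of (1). For power minimization at a fixed SINR target, Boche and Schubert [6] identified the corresponding iteration as Newton's method. From a feasible start it converges superlinearly, and asymptotically quadratically for smooth maps. Cvetković and Protasov [7] proved global linear and local quadratic convergence for an abstract form of the eigenvector iteration. The constants in these results depend on the instance.

**Conic programming.** Problem (1) reduces by bisection to second-order cone programs [8]. The standard interior-point iteration bound [9] for each program has a factor $\sqrt n$ and a factor logarithmic in the accuracy.

**Related problems.** Polylogarithmic iteration bounds are known for well-conditioned matrix and frame scaling [10, 11], and for the linear Perron problem [12]. The scaling methods minimize a convex potential. They do not directly apply to multicell networks, where interference can be one-directional and the Jacobian need not be symmetrizable.

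### 1.3 New results

Define

$$R(\kappa)=\big(\lceil\log_2(4\kappa^2\ln\kappa)\rceil+1\big)\big(\lceil\log_2(2\kappa\ln(2\kappa))\rceil+1\big),\qquad \epsilon_t=4^{\,1-2^t}.$$

Thus $R(\kappa)=(2+o(1))\log_2^2\kappa$ as $\kappa\to\infty$.

**Theorem 1.** For every instance of (1) and every $t\ge0$, the algorithm of Section 4 uses at most $R(\kappa)+t+1$ rounds to produce dual powers $q^t$ and a feasible precoder $v^t$ with

$$\min_mS_m(v^t)\ge\Big(1-\frac{\epsilon_t}{\kappa}\Big)\tau^*,\qquad \max_m\Big|\ln\frac{q^t_m}{q^*_m}\Big|\le\frac{\epsilon_t}{\kappa},\qquad \|v^t-v^*\|_w^2\le8\epsilon_tP .$$

In particular, accuracy $\varepsilon$ takes $O(\log^2\kappa+\log\log(1/\varepsilon))$ rounds, with an absolute implied constant.

To my knowledge, no bound for (1) was previously known that is both independent of the network size and polylogarithmic in $\kappa/\varepsilon$. The other new results are the following.

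- Theorem 2 proves global quadratic convergence, with constant 1, for the fixed-target problem. It covers the iteration of [6] and a reciprocal iteration that needs no feasible start.
- Theorem 3 proves lower bounds polynomial in $\kappa$ for the algorithms of [1] and [5]. So Theorem 1 is exponentially better in its worst-case dependence on $\kappa$, and no sharper analysis of those algorithms can match it.
- Section 6 extends the method to the large-system equations of [1] and to per-cell power constraints.

**Cost of a round.** Algorithm A already computes the beamformers and all $n^2$ gains, the latter at cost of order $n^2N$. Our linear solve adds $O(n^3)$ operations. In the regime of [1], where $n=O(N)$, a round therefore costs the same as an iteration of Algorithm A up to a constant factor. It does need more communication: a coordinator collects $O(n^2)$ real numbers per round instead of $O(n)$. All statements assume exact real arithmetic.

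## 2. A two-sided mean inequality

Products, quotients, logarithms, exponentials and inequalities of vectors are componentwise.

**Definition.** A continuous map $T:\mathbb R_+^n\to\mathbb R_{++}^n$ is *mean-bounded* if the following holds. For each $q>0$ there are a matrix $\Pi\ge0$ and a vector $\pi\ge0$, with $\Pi\mathbf 1+\pi=\mathbf 1$, such that the affine map $E_qy=\Pi y+\pi$ satisfies

$$\frac1{E_q(1/y)}\ \le\ \frac{T(qy)}{T(q)}\ \le\ E_qy\qquad\text{for all }y>0. \tag{4}$$

The two bounds are the harmonic and arithmetic means of $(1,y_1,\dots,y_n)$, taken with the same weights.

For the map (2), write $u_m=u_m(q)$ and set

$$A_{mk}=|h_{mk}^\dagger u_m|^2\ \ (k\ne m),\qquad A_{mm}=0,\qquad b_m=w_m\|u_m\|^2 .$$

Then $T(q)=Aq+b$.

**Lemma 1.** The map (2) is mean-bounded, with $\Pi_{mk}=A_{mk}q_k/T_m(q)$ and $\pi_m=b_m/T_m(q)$. Moreover,

$$T(q)\le\kappa T(0)\quad\text{whenever }\|q\|_\sigma\le1. \tag{5}$$

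*Proof.* Fix $m$ and let $G=w_mI+\sum_{k\ne m}q_kh_{mk}h_{mk}^\dagger$. Then

$$T_m(q)=\frac{\beta_m}{h_{mm}^\dagger G^{-1}h_{mm}},$$

which is positive and continuous in $q$. The minimizer $u=u_m(q)$ satisfies $Gu=T_m(q)h_{mm}/\sqrt{\beta_m}$.

Using $u$ as a trial vector for $T_m(qy)$ gives the upper bound in (4).

For the lower bound, let $\tilde u=u_m(qy)$. Since $\tilde u^\dagger h_{mm}=\sqrt{\beta_m}$, we have $\tilde u^\dagger Gu=T_m(q)$. By Cauchy–Schwarz,

$$\begin{aligned}T_m(q)^2&=\Big|w_m\tilde u^\dagger u+\sum_{k\ne m}q_k(\tilde u^\dagger h_{mk})(h_{mk}^\dagger u)\Big|^2\\&\le\Big(w_m\|\tilde u\|^2+\sum_{k\ne m}q_ky_k|h_{mk}^\dagger\tilde u|^2\Big)\Big(w_m\|u\|^2+\sum_{k\ne m}\frac{q_k}{y_k}|h_{mk}^\dagger u|^2\Big)\\&=T_m(qy)\,T_m(q)\,\big(E_q(1/y)\big)_m .\end{aligned}$$

For (5), note that $T_m(0)=w_m\beta_m/\|h_{mm}\|^2$. The trial vector $\sqrt{\beta_m}\,h_{mm}/\|h_{mm}\|^2$ and (3) give $T_m(q)\le T_m(0)\big(1+(\kappa-1)\|q\|_\sigma\big)$. ∎

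The upper bound in (4) is the concavity used in earlier work. The lower bound is the analogue of Thomson's principle for electrical networks, and it is the additional property we exploit.

From now until Section 4.3, $T$ is any mean-bounded map satisfying (5) with some $\kappa\ge2$. For such a map, a round is one evaluation of $T,\Pi,\pi$ and at most one linear solve.

The upper bound in (4) gives a nondecreasing affine majorant of $T$ that touches it at $q$. Hence $T$ is nondecreasing and concave. Letting $y\to0$ gives

$$\pi\ge T(0)/T(q)>0,\qquad\text{so }\ \pi\ge\kappa^{-1}\mathbf 1\ \text{ if }\|q\|_\sigma\le1. \tag{6}$$

For $\tau>0$, call $q\ge0$ a *$\tau$-subsolution* if $q\le\tau T(q)$, and a *$\tau$-supersolution* if $q\ge\tau T(q)$. Parts (a) and (b) of the next lemma are standard [2, 13].

**Lemma 2.**

(a) Every $\tau$-subsolution is at most every $\tau$-supersolution. If a supersolution exists, then $q=\tau T(q)$ has a unique solution $Q(\tau)$.

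(b) There is a unique pair $(q^*,\tau^*)$ with $q^*=\tau^*T(q^*)>0$ and $\|q^*\|_\sigma=1$. A $\tau$-supersolution with $\|q\|_\sigma\le1$ exists if and only if $\tau\le\tau^*$.

(c) For $0<\tau\le\tau^*$,

$$\frac{q^*}{1+\kappa(\tau^*/\tau-1)}\le Q(\tau)\le q^*,\qquad \tau T(0)\le Q(\tau)\le\kappa\tau T(0).$$

*Proof.* (a) Let $x$ be a subsolution and $q$ a supersolution. Suppose $c=\max_m x_m/q_m>1$. Then (4) and (6) give $x\le\tau T(cq)<c\,\tau T(q)\le cq$, contradicting the choice of $c$. If a supersolution exists, the iterates of $\tau T$ from $0$ increase and are bounded, so they converge to a fixed point. The comparison gives uniqueness.

(b) Brouwer's theorem, applied to $q\mapsto T(q)/\|T(q)\|_\sigma$ on $\{q\ge0:\|q\|_\sigma=1\}$, gives a pair. If $\tau\le\tau^*$, then $q^*$ is a $\tau$-supersolution. If $\tau>\tau^*$, then $q^*$ is a $\tau$-subsolution. Any $\tau$-supersolution $q$ then satisfies $q\ge q^*$, hence $q\ge\tau T(q^*)=(\tau/\tau^*)q^*$ and $\|q\|_\sigma>1$. This determines $\tau^*$, and $q^*=Q(\tau^*)$.

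(c) Part (a) gives $Q(\tau)\le q^*$. The second pair of inequalities then follows from monotonicity and (5). Put $c=1/(1+\kappa(\tau^*/\tau-1))$. By concavity and (5),

$$T(cq^*)\ge cT(q^*)+(1-c)T(0)\ge\Big(c+\frac{1-c}{\kappa}\Big)T(q^*)=\frac{cq^*}{\tau}.$$

So $cq^*$ is a $\tau$-subsolution, and (a) applies. ∎

## 3. Every step squares the error

Fix a target $\tau$, and let $q>0$ be a subsolution or a supersolution. A step solves the linear system

$$z=\theta\,E_qz,\qquad\text{that is,}\qquad (I-\operatorname{diag}(\theta)\Pi)\,z=\theta\pi, \tag{7}$$

with $\theta$ and the new point $q^+$ given by the following table.

| Step | Applies to | $\theta$ | $q^+$ |
|---|---|---|---|
| Reciprocal | subsolutions | $q/(\tau T(q))$ | $q/z$ |
| Direct | supersolutions | $\tau T(q)/q$ | $qz$ |

In both cases $0<\theta\le\mathbf 1$. For the map (2), the direct step solves $q^+=\tau(Aq^++b)$, which is the iteration of [6]. The reciprocal step is Newton's method for the equation $r=1/(\tau T(1/r))$ in $r=1/q$. It can always start from the subsolution $\tau T(0)$.

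When $Q=Q(\tau)$ exists, define

$$\operatorname{err}(q)=\max_m\Big(1-\min\Big\{\frac{q_m}{Q_m},\frac{Q_m}{q_m}\Big\}\Big)\in[0,1).$$

**Theorem 2.** Let $T$ be mean-bounded. A reciprocal step maps a positive subsolution $q$ to a subsolution $q^+\ge q$. A direct step maps a supersolution $q$ to a supersolution $q^+\le q$. If $Q(\tau)$ exists, then in both cases

$$\operatorname{err}(q^+)\le\operatorname{err}(q)^2 .$$

*Proof.* Write $E=E_q$. By (6), the nonnegative matrix $\operatorname{diag}(\theta)\Pi$ has row sums less than 1. So the matrix in (7) has a nonnegative inverse. It follows that $z\ge\theta\pi>0$ and that

$$\bar z\ge\theta E\bar z\quad\Longrightarrow\quad z\le\bar z. \tag{8}$$

Taking $\bar z=\mathbf 1$ gives $z\le\mathbf 1$.

For a reciprocal step, the lower bound in (4) gives $\tau T(q/z)\ge\tau T(q)/Ez=q/z$. For a direct step, the upper bound gives $\tau T(qz)\le\tau T(q)Ez=qz$. This proves the first two claims.

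Now put $y=Q/q$ in the reciprocal case and $y=q/Q$ in the direct case. By Lemma 2(a), $y\ge\mathbf 1$. In both cases

$$Ey\ge\theta y. \tag{9}$$

In the reciprocal case this follows from $Q=\tau T(qy)\le\tau T(q)Ey$. In the direct case it follows from $Q=\tau T(q/y)\ge\tau T(q)/Ey$.

Let $Y=\max_my_m$, and take the test vector

$$\bar z=\frac{2Y\mathbf 1-y}{2Y-1}.$$

It is an affine combination of $\mathbf 1$ and $y$, and $E\mathbf 1=\mathbf 1$. Hence, by (9),

$$\theta E\bar z=\frac{\theta\,(2Y\mathbf 1-Ey)}{2Y-1}\le\frac{\theta\,(2Y\mathbf 1-\theta y)}{2Y-1}\le\bar z .$$

The last inequality holds because

$$(2Y-y_m)-\theta_m(2Y-\theta_my_m)=(1-\theta_m)\big(2Y-(1+\theta_m)y_m\big)\ge0 .$$

By (8), $z\le\bar z$. In both cases the new ratio vector is $y^+=yz\ge\mathbf 1$, and

$$y_m^+\le\frac{y_m(2Y-y_m)}{2Y-1}\le\frac{Y^2}{2Y-1}.$$

Therefore $\operatorname{err}(q^+)\le1-(2Y-1)/Y^2=(1-1/Y)^2=\operatorname{err}(q)^2$. ∎

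The usual analysis of Newton's method loses a factor equal to the norm of the inverse Jacobian. The test vector avoids that loss. It was suggested by the total-variance argument for Markov decision processes [14].

**The constant 1 is sharp.** Take two single-antenna links with all $h_{mk},\beta_m,w_m,\sigma_m$ equal to 1. Then

$$T(q)=(1+q_2,\ 1+q_1). \tag{10}$$

For $\tau<1$, both entries of $Q(\tau)$ equal $\bar x=\tau/(1-\tau)$. A reciprocal step from $(x,x)$ gives

$$x^+=\tau(1+x)^2-x^2=\bar x-(1-\tau)(\bar x-x)^2 .$$

Thus $\operatorname{err}(q^+)=\tau\operatorname{err}(q)^2$, and $\tau$ can be arbitrarily close to 1.

## 4. The algorithm and the proof of Theorem 1

Let $\operatorname{osc}(x)=\max_mx_m-\min_mx_m$. Let $H(q)=\operatorname{osc}(\ln(q^*/q))$ be the Hilbert projective distance from $q$ to $q^*$. It does not change when $q$ is rescaled.

### 4.1 Phase I: locating the optimal value

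Set

$$\eta=\frac1{4\kappa^2},\qquad s=\lceil\log_2(\kappa\ln(1/\eta))\rceil,\qquad B=\lceil\log_2(\eta^{-1}\ln\kappa)\rceil .$$

**Test$(\tau)$.** Start from $\tau T(0)$ and take $s$ reciprocal steps. Reject as soon as an iterate has $\|q\|_\sigma>1$. Otherwise, accept if and only if the last iterate satisfies $q\ge(1-\eta)\tau T(q)$.

**Phase I.**

1. Set $\tau_+=1/\|T(0)\|_\sigma$ and $\tau_-=\tau_+/\kappa$.
2. Repeat $B$ times: run Test at $\tau=\sqrt{\tau_-\tau_+}$. Set $\tau_-\leftarrow\tau$ if it accepts, and $\tau_+\leftarrow\tau$ if it rejects.
3. Set $\hat\tau=(1-\eta)\tau_-$. Take $s$ reciprocal steps for the target $\hat\tau$, starting from $\hat\tau T(0)$. Rescale the result to obtain $q^0$ with $\|q^0\|_\sigma=1$.

**Lemma 3.** Phase I uses at most $R(\kappa)$ rounds, and $H(q^0)\le1/\kappa$.

*Proof.* Including the evaluation of $T(0)$, there are at most $1+B(s+1)+s=R(\kappa)$ rounds.

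Suppose $\tau\le\tau^*$. The iterates of Test$(\tau)$ are subsolutions, so they lie below $Q(\tau)\le q^*$ and respect the budget. By Lemma 2(c), the initial error is at most $1-1/\kappa$. By Theorem 2, the final error is at most $(1-1/\kappa)^{2^s}\le\eta$. Hence the last iterate satisfies

$$(1-\eta)Q(\tau)\le q\le Q(\tau). \tag{11}$$

Since $Q(\tau)=\tau T(Q(\tau))\ge\tau T(q)$, the test accepts. So rejection implies $\tau>\tau^*$. On the other hand, acceptance implies $(1-\eta)\tau\le\tau^*$, by Lemma 2(b).

Initially $\tau^*=1/\|T(q^*)\|_\sigma$ lies in $[\tau_-,\tau_+]$, by (5). Therefore $(1-\eta)\tau_-\le\tau^*\le\tau_+$ holds throughout. At the end,

$$\tau_+/\tau_-=\kappa^{2^{-B}}\le e^\eta\le(1-\eta)^{-1}.$$

Since $\eta\le1/16$, this gives $1\le\tau^*/\hat\tau\le(1-\eta)^{-2}\le1+3\eta$.

By (11) and Lemma 2(c), the last iterate $q$ of step 3 satisfies

$$\frac{1-\eta}{1+3\kappa\eta}\,q^*\le q\le q^* .$$

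Thus $H(q^0)\le3\kappa\eta+2\eta\le4\kappa\eta=1/\kappa$. ∎

### 4.2 Phase II: Newton steps in logarithmic coordinates

Given $q>0$ with $\|q\|_\sigma=1$, let $\alpha=\sigma q/P$. This is a probability vector. Compute

$$M=\Pi+(\pi-\kappa^{-1}\mathbf 1)\alpha^{\mathsf T},\qquad \delta=(I-M)^{-1}\ln\frac{T(q)}q,\qquad q^+=\frac{qe^\delta}{\|qe^\delta\|_\sigma}. \tag{12}$$

Phase II iterates (12) from $q^0$ to obtain $q^1,q^2,\dots$.

**Lemma 4.** The step (12) is well defined, and $H(q^+)\le\kappa H(q)^2/4$. Moreover, every $q>0$ with $\|q\|_\sigma=1$ satisfies

$$\|\ln(q/q^*)\|_\infty\le H(q),\qquad q/T(q)\ge e^{-H(q)}\tau^*\mathbf 1. \tag{13}$$

*Proof.* By (6), $M\ge0$. Its row sums equal $1-1/\kappa$. So $(I-M)^{-1}$ exists, is nonnegative, and has row sums $\kappa$.

Put $y=q^*/q$, $\xi=\ln y$ and $H=H(q)$. Let $\widehat\Pi=\Pi+\pi\alpha^{\mathsf T}$, a stochastic matrix. Since $q^*$ is normalized, $\alpha^{\mathsf T}y=1$. Jensen's inequality then gives $\alpha^{\mathsf T}(1/y)\ge1$. Hence $E_qy=\widehat\Pi y$ and $E_q(1/y)\le\widehat\Pi(1/y)$, and (4) yields

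$$-\ln(\widehat\Pi e^{-\xi})\le\ln\frac{T(q^*)}{T(q)}\le\ln(\widehat\Pi e^{\xi}).$$

Hoeffding's lemma [15] states that $\ln\mathbb Ee^X\le\mathbb EX+H^2/8$ when $X$ takes values in an interval of length $H$. Applying it to $\pm\xi$ in each row gives

$$\ln\frac{T(q^*)}{T(q)}=\widehat\Pi\xi+r,\qquad\|r\|_\infty\le H^2/8 .$$

Since $T(q^*)=q^*/\tau^*$, the left side equals $\xi-\ln(T(q)/q)-(\ln\tau^*)\mathbf 1$. Also, $(\widehat\Pi-M)\xi$ is a multiple of $\mathbf 1$. Therefore, for some scalar $c$,

$$(I-M)(\xi-\delta)=r+c\mathbf 1 .$$

It follows that

$$H(q^+)=\operatorname{osc}(\xi-\delta)=\operatorname{osc}\big((I-M)^{-1}r\big)\le2\kappa\|r\|_\infty\le\kappa H^2/4 .$$

Finally, $\alpha^{\mathsf T}y=1$ implies $y_{\min}\le1\le y_{\max}$, which gives the first part of (13). The lower bound in (4) gives $T(q^*)\ge y_{\min}T(q)$, and $q\ge q^*/y_{\max}$. Together these give the second part. ∎

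By Lemmas 3 and 4, the quantity $\kappa H(q^t)/4$ starts at no more than $1/4$, and each value is at most the square of the previous one. So after at most $R(\kappa)+t$ rounds,

$$H(q^t)\le\epsilon_t/\kappa. \tag{14}$$

### 4.3 Recovering the downlink precoder

We return to the map (2). Here $\tau^*$ denotes the number from Lemma 2(b). Parts (a) and (b) below are the usual uplink–downlink duality [1, 5].

**Lemma 5.**

(a) From any $q>0$, one round produces a precoder $v$ with $h_{mm}^\dagger v_m>0$, $S_m(v)=q_m/T_m(q)$ and $\|v\|_w^2=\sigma^{\mathsf T}q$.

(b) If $\min_mS_m(v)\ge\tau$ and $x$ is a $\tau$-subsolution, then $\|v\|_w^2\ge\sigma^{\mathsf T}x$. Consequently $\tau^*$ is the value of (1).

(c) Let $0<\tau\le\tau^*$. Suppose $v$ and $v'$ are feasible for (1), both have all $S_m\ge\tau$, and $h_{mm}^\dagger v_m,\ h_{mm}^\dagger v_m'>0$ for all $m$. Then

$$\|v-v'\|_w^2\le4P\kappa(\tau^*/\tau-1).$$

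In particular, $v^*$ is unique.

*Proof.* (a) Let $D=\operatorname{diag}(T(q)/q)$. The matrix

$$D-A=\operatorname{diag}(T(q))\,(I-\Pi)\operatorname{diag}(q)^{-1}$$

has a nonnegative inverse, and $(D-A)q=b$. Solve $(D-A)^{\mathsf T}p=\sigma$, which gives $p>0$, and set $v_m=\sqrt{p_m}\,u_m(q)$. Then

$$S_m(v)=\frac{p_m}{(\sigma+A^{\mathsf T}p)_m}=\frac1{D_{mm}},\qquad \|v\|_w^2=p^{\mathsf T}b=\sigma^{\mathsf T}q .$$

(b) By (2) and homogeneity,

$$w_m\|v_m\|^2+\sum_{k\ne m}x_k|h_{mk}^\dagger v_m|^2\ \ge\ T_m(x)\frac{|h_{mm}^\dagger v_m|^2}{\beta_m}\ \ge\ x_m\Big(\sigma_m+\sum_{k\ne m}|h_{km}^\dagger v_k|^2\Big).$$

Sum over $m$. The interference terms cancel, which proves the inequality. For $\tau>\tau^*$, the vector $x=(\tau/\tau^*)q^*$ is a $\tau$-subsolution with $\sigma^{\mathsf T}x>P$, so $\tau$ is unattainable. Part (a) at $q^*$ attains $\tau^*$.

(c) Let $C(\tau)$ be the set of precoders for which every $h_{mm}^\dagger v_m$ is real and

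$$h_{mm}^\dagger v_m\ge\sqrt{\tau\beta_m}\Big(\sigma_m+\sum_{k\ne m}|h_{km}^\dagger v_k|^2\Big)^{1/2}.$$

This set is convex [8], so it contains $(v+v')/2$. Put $a=\kappa(\tau^*/\tau-1)$. Part (b) with $x=Q(\tau)$ and Lemma 2(c) give $\|(v+v')/2\|_w^2\ge P/(1+a)$. The parallelogram law gives $\|v-v'\|_w^2\le4P-4P/(1+a)\le4Pa$. ∎

**Proof of Theorem 1.** Run Phase I and $t$ steps of Phase II. Then apply Lemma 5(a) to $q^t$ to obtain $v^t$. This takes at most $R(\kappa)+t+1$ rounds, and $\|v^t\|_w^2=P$.

The first two bounds follow from (13) and (14). For the third, apply Lemma 5(c) with $\tau=e^{-\epsilon_t/\kappa}\tau^*$, and use $e^x-1\le2x$ on $[0,1]$. ∎

## 5. Lower bounds for the earlier algorithms

The Schubert–Boche algorithm [5] starts from $q^0=0$, that is, from matched beams. Given $q^t$, it fixes the beamformers $u_m(q^t)$ and computes the optimal balanced powers for them:

$$q^{t+1}=\tau_{t+1}\big(A(q^t)q^{t+1}+b(q^t)\big),\qquad q^{t+1}>0,\quad\|q^{t+1}\|_\sigma=1 .$$

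The solution is unique, being the normalized Perron vector of the positive matrix $A+b\sigma^{\mathsf T}/P$. The objective value after $t$ iterations is $\tau_t$.

**Theorem 3.**

(a) For every $\kappa\ge2$, there is a two-user instance satisfying (3), and a starting point, from which Algorithm A of [1] needs at least $\frac{\kappa-1}2\ln\frac1{2\varepsilon}$ iterations to reach the value $(1-\varepsilon)\tau^*$.

(b) For every $J\ge2$, there is an instance with $J$ cells, $N=2$ and $n=2J$, satisfying (3) with $\kappa=800J^3+1$, on which the Schubert–Boche algorithm has $\tau_t<\tau^*/2$ for all $1\le t\le J-1$.

On the instances in (b), the algorithm of Theorem 1 reaches any fixed accuracy in $O(\log^2J)$ rounds.

*Proof.* (a) Use the network (10) with $P=\kappa-1$. Both power vectors of Algorithm A follow the recursion $x\leftarrow T(x)/\|T(x)\|_\sigma$. Writing $x=\frac P2(1+\xi,1-\xi)$, this becomes

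$$\xi\leftarrow-\frac{\kappa-1}{\kappa+1}\,\xi .$$

The optimum is at $\xi=0$, and the smaller SINR is at most $(1-|\xi|)\tau^*$. Start at $\xi=1/2$ and use $\ln\frac{\kappa+1}{\kappa-1}\le\frac2{\kappa-1}$.

(b) Put $\nu=1/(100J^2)$, $P=800J^3$, $w=\sigma=\mathbf 1$ and $c_j=1+j/J$. All intercell channels are zero. The two users of cell $j$ have priority $1/c_j$, and have unit channel vectors whose inner product has squared modulus $1-\nu$. Then $\kappa=P+1$ satisfies (3).

For a user $m$ in cell $j$ whose partner has power $x$, we have $T_m=f(x)/c_j$, where

$$f(x)=\frac{1+x}{1+\nu x}\le\frac1\nu .$$

So $(4/\nu)\mathbf 1$ is a 4-supersolution of total power $P$, and $\tau^*\ge4$.

The corresponding entries of $A$ and $b$ are $f_1(x)/c_j$ and $f_0(x)/c_j$, where

$$f_1(x)=f'(x)=\frac{1-\nu}{(1+\nu x)^2},\qquad f_0(x)=f(x)-xf'(x)=\frac{1+2\nu x+\nu x^2}{(1+\nu x)^2}.$$

For $0\le x\le8J$,

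$$1-\frac1{4J}\le1-\nu(1+2x)\le f_1(x)\le1,\qquad 0<f_0(x)\le1+\nu x^2\le2 .$$

By symmetry and uniqueness, the two users of cell $j$ always have a common power $x_j^t$. It satisfies

$$\big(c_j-\tau_{t+1}f_1(x_j^t)\big)\,x_j^{t+1}=\tau_{t+1}f_0(x_j^t). \tag{15}$$

We show by induction that $x_j^t\le8J$ for all $j>t$. This holds at $t=0$. Assume it for some $t\le J-2$. Equation (15) with $j=t+1$ forces

$$\tau_{t+1}<\frac{c_{t+1}}{1-1/(4J)}\le c_{t+1}+\frac1{2J}<2 .$$

For $j\ge t+2$, the coefficient on the left of (15) is therefore at least $1/(2J)$, and the right side is at most 4. So $x_j^{t+1}\le8J$, completing the induction. The same argument has shown that $\tau_1,\dots,\tau_{J-1}<2\le\tau^*/2$. ∎

## 6. Two extensions

### 6.1 The large-system effective network

Given path gains $d_{mk}>0$, the deterministic equivalent of the dual SINR in [1] is $q_md_{mm}\phi_m(q)$. Here $\phi_m(q)$ is the unique positive root of

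$$w_m\phi+\frac1N\sum_{k\ne m}\frac{q_kd_{mk}\phi}{1+q_kd_{mk}\phi}=1, \tag{16}$$

and the budget is $\sigma^{\mathsf T}q\le NP$. In [1], convergence is proved separately for the update of $\phi$ given $q$ and for the update of $q$ given $\phi$. We solve the coupled problem globally.

**Corollary 1.** Let

$$T_m(q)=\frac{\beta_m}{d_{mm}\phi_m(q)},\qquad \kappa=\max\Big\{2,\ 1+\max_{k\ne m}\frac{Pd_{mk}}{w_m\sigma_k}\Big\}.$$

With budget $NP$, the map $T$ is mean-bounded and satisfies (5). Hence (13) and (14) apply. The globally max-min optimal large-system dual powers are computed to relative accuracy $\varepsilon$ in $O(\log^2\kappa+\log\log(1/\varepsilon))$ rounds. Each round solves the $n$ scalar equations (16) and one linear system.

*Proof.* The root of (16) depends continuously on $q$. Fix $m$ and $q,y>0$. Put $x_0=w_m\phi_m(q)$ and $x_k=q_kd_{mk}\phi_m(q)$ for $k\ne m$. Define

$$Z=x_0+\frac1N\sum_{k\ne m}\frac{x_k}{(1+x_k)^2},\qquad \pi_m=\frac{x_0}Z,\qquad \Pi_{mk}=\frac{x_k}{NZ(1+x_k)^2},\qquad\Pi_{mm}=0 .$$

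Let $\rho=T_m(qy)/T_m(q)$, $s_0=1/\rho$ and $s_k=y_k/\rho$. Subtracting (16) at $q$ from (16) at $qy$, and dividing by $Z$, gives

$$\pi_m(s_0-1)+\sum_{k\ne m}\Pi_{mk}\,\frac{(s_k-1)(1+x_k)}{1+s_kx_k}=0 .$$

For all $s>0$ and $x\ge0$,

$$1-\frac1s\le\frac{(s-1)(1+x)}{1+sx}\le s-1 .$$

Hence $1-\rho\,(E_q(1/y))_m\le0\le(E_qy)_m/\rho-1$, which is (4).

Finally, (16) gives

$$\frac{T_m(q)}{T_m(0)}=\frac1{w_m\phi_m(q)}\le1+\frac1{Nw_m}\sum_{k\ne m}q_kd_{mk},$$

which implies (5). ∎

### 6.2 Per-cell power constraints

Now suppose that each cell $j$ must satisfy

$$F_j(v):=\frac1{P_j}\sum_{m\in\text{cell }j}\|v_m\|^2\le1 .$$

Such constraints are usually handled by an outer subgradient loop [16]. Combining Theorem 1 with the classical center-of-gravity method gives a bound independent of the numbers of users and antennas. Let $\tau^\circ$ be the optimal value, let $j(m)$ be the cell of user $m$, and put

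$$\kappa_0=2+\max_{k\ne m}\frac{P_{j(m)}|h_{mk}^\dagger h_{mm}|^2}{\sigma_k\|h_{mm}\|^2}.$$

**Corollary 2.** Let $J\ge2$ and $0<\varepsilon<1/3$. A precoder that meets all per-cell constraints and has value at least $(1-3\varepsilon)\tau^\circ$ can be found in

$$O\big(J\log(1/\varepsilon)\,\log^2(J\kappa_0/\varepsilon)\big)$$

rounds, plus centroid computations and linear programs whose sizes depend only on $J$ and $\varepsilon$.

*Proof.* Let $\Delta$ be the probability simplex in $\mathbb R^J$. For $\mu\in\Delta$, consider the single constraint

$$\sum_j\big((1-\varepsilon)\mu_j+\varepsilon/J\big)F_j(v)\le1 .$$

This relaxes the per-cell constraints, and (3) holds with $\kappa=J\kappa_0/\varepsilon$. In $O(\log^2\kappa)$ rounds, Theorem 1 returns $v\in C((1-\varepsilon)\tau^\circ)$ satisfying it. The vector $g=(1-\varepsilon)F(v)\ge0$ then has $\mu^{\mathsf T}g\le1$.

Start with $\Omega_0=\Delta$. At stage $i$, apply this procedure at the centroid of $\Omega_{i-1}$ to obtain $v^{(i)}$ and $g^{(i)}$. Put

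$$\Omega_i=\{\mu\in\Omega_{i-1}:\mu^{\mathsf T}g^{(i)}>1\}.$$

Stop when $\max_{\mu\in\Delta}\min_{r\le i}\mu^{\mathsf T}g^{(r)}\le1+\varepsilon$.

If we do not stop at stage $i$, let $\bar\mu$ attain this maximum. Then $\Omega_i$ contains $(\bar\mu+\varepsilon\Delta)/(1+\varepsilon)$, whose volume relative to $\Delta$ is $(\varepsilon/(1+\varepsilon))^{J-1}$.

Grünbaum's theorem [17] states that each side of a hyperplane through the centroid of a convex body contains at most a fraction $1-1/e$ of its volume. Each $\Omega_r$ is convex and excludes the centroid of $\Omega_{r-1}$. So $\Omega_i$ has relative volume at most $(1-1/e)^i$, and we stop after $O(J\log(1/\varepsilon))$ stages.

At that point, the minimax theorem gives convex weights $\lambda_r$ with $\sum_r\lambda_rg^{(r)}\le(1+\varepsilon)\mathbf 1$. By convexity, $\bar v=\sum_r\lambda_rv^{(r)}$ lies in $C((1-\varepsilon)\tau^\circ)$ and satisfies $F_j(\bar v)\le(1+\varepsilon)/(1-\varepsilon)$ for every $j$. Multiplying $\bar v$ by $\sqrt{(1-\varepsilon)/(1+\varepsilon)}$ makes it feasible. Its value is then at least

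$$\frac{(1-\varepsilon)^2}{1+\varepsilon}\,\tau^\circ\ge(1-3\varepsilon)\tau^\circ .\qquad∎$$

## 7. Open questions

The results above concern worst-case complexity. On typical instances the algorithms of [1] and [5] often converge in a few iterations. I do not know whether $\log^2\kappa$ in Theorem 1 can be reduced to $\log\kappa$. I also do not know whether a similar bound is possible with only $O(n)$ numbers exchanged per round.
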